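\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\kk}{\mathbf k}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fr}{Fr}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Capitulation with two ramified primes]{On the Capitulation Problem in cyclotomic extensions ramified at two primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every ideal of a totally real number field $F$ becomes principal in $F(\mu_{\ell\ell'})$ for suitable primes $\ell$ and $\ell'$, however large the class group of $F$ may be. The same holds for the N\'eron--Raynaud $S$-class group of any torus split by a totally real field, if $S$ contains the primes of bad reduction. Both results follow from a tame analogue of Greenberg's pseudo-nullity conjecture, which we prove for every totally real Galois field and every prime $p$.
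\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a torus over a number field $F$, and let $S$ be a finite set of primes of $F$ containing the archimedean ones. Write $C_{T,F,S}$ for the class group of the connected N\'eron--Raynaud model of $T$ over the $S$-integers. For $T=\mathbb G_m$ this is the $S$-ideal class group. A finite extension $F'/F$ induces a capitulation map
$$j_{T,F'/F,S}\colon C_{T,F,S}\to C_{T,F',S_{F'}}.$$
Gonz\'alez-Avil\'es \cite{GA} described its kernel, for $F'/F$ Galois, through the cohomology of the units of $T$ over $F'$. These units are rarely known, so it remains hard to decide which classes capitulate in a given ramified extension. Here we look for very simple extensions in which all of them do.

Suppose that $F$ is totally real. Kurihara \cite{Ku} proved that every ideal of $F$ becomes principal in $F\,\Q(\mu_n)^+$ for some $n$. This is a case of a conjecture of Gras \cite{Gr1}, settled in general by Bosca \cite{Bo}. Some condition at infinity is necessary \cite{Gr1}. These constructions treat the ideal classes one at a time, with new ramified primes for each, so the number of prime factors of $n$ grows with the class group. On the basis of extensive computations, Gras later conjectured that, for each $p$, the $p$-class group of $F$ capitulates in $F(\mu_\ell)$ for infinitely many \emph{primes} $\ell$ \cite[Conjecture 1.4 and Remark 1.5]{Gr2}. To our knowledge, no bound independent of $F$ was known for the number of primes needed. We do not prove Gras's conjecture. We prove that two primes always suffice, and that the same two serve for the whole class group.

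\begin{theorem}\label{A}
Let $F$ be a totally real number field. There is a set of primes $\ell$ of positive density, and for each of them a set of primes $\ell'$ of positive density, such that every ideal of $F$ becomes principal in $F\,\Q(\mu_{\ell\ell'})^+$.
\end{theorem}

There is a corresponding principal ideal theorem for tori. As in \cite{GA}, a finite group is called \emph{metacyclic} if its Sylow subgroups are cyclic.

\begin{theorem}\label{B}
Let $T$ be an $F$-torus whose minimal splitting field is totally real. Assume that $S$ contains the primes of bad reduction of $T$, or that this splitting field is metacyclic over $F$. Then there is a set of primes $\ell$ of positive density, and for each of them a set of primes $\ell'$ of positive density, such that $j_{T,F'/F,S}=0$ for $F'=F\,\Q(\mu_{\ell\ell'})^+$.
\end{theorem}

To state the result behind these theorems, let $K$ be a totally real Galois extension of $\Q$ and let $p$ be a prime. Suppose given, for each $i\ge1$, distinct primes $\ell_{1,i},\ell_{2,i}\equiv1\pmod{2p^i}$ which split in $K$. Let $L_i\subset\Q(\mu_{\ell_{1,i}\ell_{2,i}})$ be the subfield with group $(\Z/p^i)^2$. The $p$-class groups of the fields $KL_i$ are modules over $\Lambda=\Z_p[[t_1,t_2]]$. Along a nonprincipal ultrafilter they have a limit $X$, which is a finitely generated $\Lambda$-module (see Section 2). It plays the part of the unramified Iwasawa module of a $\Z_p^2$-extension.

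\begin{theorem}\label{C}
For every $K$ and every $p$, the primes $\ell_{1,i}$ and $\ell_{2,i}$ can be chosen so that $X$ is pseudo-null.
\end{theorem}

This is a tame analogue of Greenberg's generalized conjecture \cite[Conjecture 3.5]{Gre}. The cases $p=2$ and $p\mid[K:\Q]$ are included.

The idea of the proof is as follows. Away from the trivial character, $X$ is locally presented by a matrix with one more relation than generators. Such a matrix should degenerate only in codimension two. Chebotarev's theorem controls just the part of the matrix that is linear in the character of the last prime chosen. We show that this is enough when the linear part is transcendental in a suitable sense. The first prime supplies the uncountable residue fields that make this possible. The second prime is then chosen by means of commutators in Galois groups of Heisenberg type.

Several ingredients come from elsewhere. Prescribing the residue symbols of units by means of a Minkowski unit is taken from \cite{Bo}. Limits of Galois cohomology over sequences of primes were introduced by Sweeting \cite{Sw}; see \cite{Notes} for a recent use of tame characters as deformation variables. We use Nekov\'a\v r's Selmer complexes \cite{Ne}. Proposition \ref{variation} is a reciprocity law for triple symbols of the kind found by R\'edei \cite{Re} and developed in \cite{Sh,Sm}. For true $\Z_p^n$-extensions, the link between pseudo-nullity and capitulation is known; see \cite{LN}.

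Section 2 collects preliminaries, and Section 3 contains the result on matrices. Section 4 introduces the auxiliary primes and treats the trivial character. Sections 5 and 6 treat the other characters and prove Theorem \ref{C}. Theorems \ref{A} and \ref{B} are proved in Sections 7 and 8.

\section{Preliminaries}

Let $K$ be a totally real Galois extension of $\Q$, with group $\Delta$ of order $d$, unit group $E_K$ and class number $h_K$. Let $P$ be a finite set of primes containing $2$ and every prime that divides the class number of a subfield of $K$. Put
$$m=2\prod_{p\in P}p,\qquad K_i=K(\mu_{m^i}).$$
Let $S_0$ consist of $P$ and the primes ramified in $K$. Choose a finite set $S_1$ of primes, disjoint from $S_0$, such that the class group of each subfield of $K$ is generated by primes above $S_1$. Let $U_0$ be the group of $(S_0\cup S_1)$-units of $K$. Absolute Galois groups are written $G_K$, $G_{K_i}$ and so on, and $[g,h]=ghg^{-1}h^{-1}$.

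\begin{lemma}\label{f}
There is a homomorphism $f\colon U_0\to\Z$ such that:
\begin{enumerate}
\item[(a)] $f(v)\ne0$ for every $v\in S_0$;
\item[(b)] the map $x\mapsto\sum_{\sigma\in\Delta}f(\sigma^{-1}x)\sigma$ sends $E_K\otimes\Q$ onto the augmentation ideal of $\Q[\Delta]$;
\item[(c)] every ideal of $K$ supported above $S_1$ has a positive power generated by an element $y$ with $f(\sigma y)=0$ for all $\sigma\in\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=0,1$, let $W_j$ be a $\Delta$-stable complement of $E_K\otimes\Q$ in the group of $S_j$-units tensored with $\Q$. Then $U_0\otimes\Q=(E_K\otimes\Q)\oplus W_0\oplus W_1$. The first summand is isomorphic to the augmentation ideal. Define $f$ on it as the coefficient of $1$ under such an isomorphism. The primes of $S_0$ are $\Delta$-invariant, so they lie in $W_0$; choose $f|_{W_0}$ nonzero on each. Put $f|_{W_1}=0$ and clear denominators.
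\end{proof}

Fix $p\in P$ and compatible roots of unity $\zeta_i$ of order $p^i$. For $g\in G_{K_i}$, define $\kappa_g\colon K^\times\to\Z/p^i$ by $g(x^{1/p^i})=\zeta_i^{\kappa_g(x)}x^{1/p^i}$. This is additive in $g$.

\begin{lemma}\label{kummer}
Let $U$ be a group of $S$-units of $K$ and $\psi\colon U\to\Z/p^i$ a homomorphism. Then $4\psi=\kappa_g|_U$ for some $g\in[G_K,G_K]$.
\end{lemma}

\begin{proof}
The kernel of $U/U^{p^i}\to K_i^\times/K_i^{\times p^i}$ embeds in $H^1(K_i/K,\mu_{p^i})$. This group is killed by $2$, because a complex conjugation $\sigma_\infty\in G_K$ acts on $\mu_{p^i}$ by $-1$. By Kummer theory, $2\psi=\kappa_h|_U$ for some $h\in G_{K_i}$. Take $g=[h,\sigma_\infty]$, for which $\kappa_g=2\kappa_h$.
\end{proof}

A prime $q$ which splits completely in $K_i$ will always be equipped with a prime of $\overline\Q$ above it. For a unit $x$ at that prime, define $\kappa_q(x)$ by $x^{(q-1)/p^i}\equiv\zeta_i^{\kappa_q(x)}$. Thus $\kappa_q=\kappa_{\Fr_q}$ on elements of $K$ prime to $q$. Let $\chi_q\colon G_\Q\to\Z/p^i$ be the character of conductor $q$ which corresponds to $\kappa_q$ on $\Z_q^\times$ under local reciprocity. It is even, and the product formula gives
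\begin{equation}\label{rec}
\chi_q(\Fr_v)=-\kappa_q(v)\qquad(v\ne q).
\end{equation}

\begin{remark}\label{cheb}
Suppose given, for each $p\in P$, an element $\varphi_p\in G_{K_i}$ and a finite $p$-extension $\Omega_p/K_i$ which is Galois over $\Q$. These extensions have coprime degrees. By Chebotarev's theorem, a set of primes of positive density splits in $K_i$ and has Frobenius $\varphi_p$ on $\Omega_p$ for all $p\in P$. We may therefore impose conditions for one $p$ at a time.
\end{remark}

Fix a nonprincipal ultrafilter on the set of indices $i$. Limits, and the words ``almost all $i$'', refer to it. Most objects below are sequences indexed by $i$, and we often omit the index. A sequence of elements of $\Z/p^i$ has a limit in $\Z_p$.

Let $\Lambda=\Z_p[[t_1,t_2]]$, with maximal ideal $\m$. Put
$$\gamma_j=1+t_j,\qquad I=(t_1,t_2),\qquad \Lambda_1=\Lambda/(t_2).$$
Let $Y_i=\Lambda[\Delta]^n/N_i$ be finite modules, with $n$ independent of $i$. Their \emph{limit} is $Y=\Lambda[\Delta]^n/N$, where $N$ consists of the limits of sequences of elements of the $N_i$. For each $k$ we have $Y/\m^kY=Y_i/\m^kY_i$ for almost all $i$.

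For any sequence $Y_\bullet$ of $\Lambda$-modules, let $J(Y_\bullet)$ be the ideal of all limits $\lim\alpha_i$ with $\alpha_iY_i=0$. It can only grow on passing to subquotients. For an extension of two sequences, it contains the product of their ideals. If the limit $Y$ is defined, then $J(Y_\bullet)$ contains the Fitting ideal of $Y$ over $\Lambda$, because determinants are continuous.

\begin{lemma}\label{norm}
Suppose that $Y_i$ is killed by $\gamma_1^{p^i}-1$ and $\gamma_2^{p^i}-1$. Suppose that $J=J(Y_\bullet)$ is contained neither in $I$ nor in a prime of height one. Then the norm element of $(\Z/p^i)^2$ kills $Y_i$ for almost all $i$.
\end{lemma}

\begin{proof}
We may assume $J\subset\m$. Choose $\alpha\in J\setminus I$, and $\alpha'\in J$ coprime to $\alpha$. No minimal prime of $(\alpha,\alpha')$ contains $I$. Hence there are $\theta=a_1t_1+a_2t_2$ and $k$ with $\m^k\subset(\alpha,\alpha',\theta)$.

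For almost all $i$, the module $Y_i$ is killed by elements $\alpha_i,\alpha_i'$ congruent to $\alpha,\alpha'$ modulo $\m^{k+1}$. By Nakayama's lemma, $(\alpha_i,\alpha_i',\theta)=(\alpha,\alpha',\theta)$. Since $\Lambda$ is regular, $\theta$ is not a zero divisor in $Q=\Lambda/(\alpha_i,\alpha_i')$.

Put $\omega_j=\gamma_j^{p^i}-1$ and $\nu_j=\omega_j/t_j$. Then $\nu_j$ is a product of $i$ elements of $\m$. So, for $i\ge k$, we can write $\nu_j=\theta b_j$ in $Q$. Now
$$\theta\nu_1\nu_2=a_1\omega_1\nu_2+a_2\omega_2\nu_1=\theta(a_1\omega_1b_2+a_2\omega_2b_1).$$
Cancelling $\theta$ shows that the norm element $\nu_1\nu_2$ lies in $(\omega_1,\omega_2)Q$.
\end{proof}

\section{Deformations of matrices}

Let $R$ be a complete discrete valuation ring with uncountable residue field $\kk$, and let $A=R[\Delta]$. The characteristic of $\kk$ may divide $d$. The $R$-module $\mathbf M=\Hom_A(A^{n+1},A^n)$ has $D=dn(n+1)$ obvious coordinates. Fix $M_0\in\mathbf M$ with cokernel of finite length, and set
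\begin{equation}\label{E}
E=\mathbf M\big/\big(M_0\circ\End_A(A^{n+1})+\End_A(A^n)\circ M_0\big).
\end{equation}

\begin{proposition}\label{generic}
Fix a basis of $E\otimes_R\kk$. There is a countable subfield $\kk_1\subset\kk$ with the following property. Let $M=M_0+tM_1+t^2M_2+\cdots$, with $M_j\in\mathbf M$. If the coordinates of $M_1$ in $E\otimes_R\kk$ are algebraically independent over $\kk_1$, then $\Coker M$ has finite length over $R[[t]]$.
\end{proposition}

\begin{proof}
The coordinates of $M_0$ generate a countable subfield of the fraction field of $R$. Let $\kk_1$ be a countable field containing its residue field and the entries of the matrix of $\mathbf M\otimes\kk\to E\otimes\kk$.

Replacing $M$ by $(1+tB)M(1+tB')$ moves $M_1$ freely within its class in $E$. Since $\kk$ is uncountable, we may assume that all $D$ coordinates of the reduction $\overline M_1$ are algebraically independent over $\kk_1$.

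Suppose that $\Coker M$ has infinite length. Its support then contains a prime $\mathfrak Q$ of height one, and $\mathfrak Q\neq(t)$ because $\Coker M_0$ has finite length. Let $\Phi$ be a finite extension of the fraction field of $R[[t]]/\mathfrak Q$, so large that every simple $\Phi[\Delta]$-module is defined over a finite extension of the prime field. Let $\mathcal O$ be the normalization of $R[[t]]/\mathfrak Q$ in $\Phi$. It is a complete discrete valuation ring, and $t$ is a nonzero element of its maximal ideal.

There are a simple $\Phi[\Delta]$-module $V$, of dimension $s$ say, and a nonzero $v=(v_1,\dots,v_n)\in V^n=\Hom_A(A^n,V)$ with $v\circ M=0$. Choose a basis of $V$ in which $\Delta$ acts by matrices algebraic over the prime field. Scale $v$ so that one of its $ns$ coordinates is $1$. Let $\mathcal L\subset V$ be the $\mathcal O[\Delta]$-lattice generated by the $v_j$, and let $\overline{\mathcal L}$ be its reduction. Then $t^{-1}v\circ M_0\in\mathcal L^{n+1}$, and
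\begin{equation}\label{lin}
\overline v\circ\overline M_1=-\overline{t^{-1}v\circ M_0}\quad\text{in }\overline{\mathcal L}^{\,n+1}.
\end{equation}
The $\overline v_j$ generate $\overline{\mathcal L}$. So \eqref{lin} consists of $(n+1)s$ independent affine equations in the coordinates of $\overline M_1$.

Let $\Phi_0\subset\Phi$ be generated by the images of the coordinates of $M_0$ and by the matrix entries of $\Delta$. Its residue field is contained in an algebraic extension of $\kk_1$. This holds both when $R\to\mathcal O$ is injective and when it factors through $\kk$. Adjoin $t$ and the coordinates of $v$ to obtain $\Phi_1$. Then $\Phi_1/\Phi_0$ has transcendence degree at most $1+(ns-1)=ns$, and hence so does the residue extension.

The lattice $\mathcal L$ has a basis defined over $\Phi_1$, so the equations \eqref{lin} are defined over the residue field of $\Phi_1$. Therefore $\kk_1(\overline M_1)$ has transcendence degree at most
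$$ns+D-(n+1)s<D$$
over $\kk_1$. This is a contradiction.
\end{proof}

\section{The auxiliary primes}

Put $\varepsilon=4dm$. Let $\mathcal P_i$ be the set of primes $\ell\notin S_0\cup S_1$ which split completely in $K_i$ and satisfy, for a suitable prime of $\overline\Q$ above $\ell$ and every $p\in P$,
\begin{equation}\label{first}
\kappa_\ell=4\varepsilon f\quad\text{on }U_0.
\end{equation}
It has positive density by Lemma \ref{kummer} and Remark \ref{cheb}.

Until the end of Section 6 we fix $p\in P$ and an arbitrary sequence $\ell_1=(\ell_{1,i})$ with $\ell_{1,i}\in\mathcal P_i$. Let $\chi_1=\chi_{\ell_1}$, and let $L_1$ be the field it cuts out. Choose $\tau$ in the inertia group at $\ell_1$ with $\chi_1(\tau)=1$. Note that $\tau\in G_{K_i}$. Put $\Sigma=S_0\cup\{\ell_1,\infty\}$, and let $U$ be the group of $(S_0\cup S_1\cup\{\ell_1\})$-units of $K$.

Let $\Omega_i$ be the compositum of the following fields:
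\begin{itemize}
\item $K_i(U^{1/p^i})$;
\item the $p$-part of the ray class field of $K$ modulo $\ell_1$;
\item all Galois $p$-extensions of $K(\mu_p)$ of degree at most $i$ which are unramified outside $\Sigma$.
\end{itemize}
By Hermite's theorem, $\Omega_i$ is a finite $p$-extension of $K_i$. It is Galois over $\Q$. Given $\varphi=(\varphi_i)$ with $\varphi_i\in G_{K_i}$, we say that a sequence of primes $q_i\notin\Sigma\cup S_1$ \emph{has Frobenius} $\varphi$ if $\Fr_{q_i}=\varphi_i$ on $\Omega_i$ for all $i$.

Let $\ell_2$ be such a sequence. Let $\chi_2=\chi_{\ell_2}$ cut out $L_2$, and put $L=L_1L_2$. Then $\Gal(KL/\Q)=\Delta\times(\Z/p^i)^2$. We let $\gamma_1,\gamma_2$ act as the basis of the second factor dual to $\chi_1,\chi_2$. Let $H$ be the Hilbert $p$-class field of $KL$, and put
$$\mathcal G=\Gal(H/K),\qquad X_i=\Gal(H/KL),\qquad X_i'=[\mathcal G,\mathcal G].$$
Thus $IX_i\subset X_i'\subset X_i$. Let $Z_i$ be the $p$-class group of $KL_1$. We denote the limits of these modules by $X$, $X'$ and $Z$.

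\begin{proposition}\label{origin}
These limits are defined, and $Z/t_1Z$ is finite. There is a sequence $g_0\in[G_K,G_K]$, with $\kappa_{g_0}=4f$ on $U_0$, having the following property. If $\ell_2$ has Frobenius $\tau g_0z$ with $z\in[G_{K_i},G_{K_i}]$, then $X'/IX'$ is finite.
\end{proposition}

\begin{proof}
Let $\lambda_j$ be the chosen prime of $K$ above $\ell_j$. Let $\iota_j\in\mathcal G^{\rm ab}$ be the Artin symbol of a local unit $x$ at $\lambda_j$ with $\kappa_{\ell_j}(x)=1$. It generates the inertia group, which has order $p^i$. The $\Delta$-conjugates of $\iota_1$ and $\iota_2$ generate a subgroup of index dividing $h_K$. The commutator induces a surjection
\begin{equation}\label{wedge}
{\textstyle\bigwedge^2}\mathcal G^{\rm ab}\to X_i'/IX_i'.
\end{equation}
Hence $\mathcal G^{\rm ab}$, $X_i'$ and $X_i$ have boundedly many generators, and so does $Z_i$ for the same reason.

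Let $V=(\lim\mathcal G^{\rm ab})\otimes\Q$, $e=1-d^{-1}\sum_\sigma\sigma$ and $\mathcal D=e\Q_p[\Delta]$. For $x\in K^\times$ prime to $\ell_j$, put $\log_jx=\sum_\sigma\kappa_{\ell_j}(\sigma^{-1}x)\sigma$. By reciprocity,
\begin{equation}\label{units}
(\log_1x)\,\iota_1+(\log_2x)\,\iota_2=0\qquad(x\in E_K).
\end{equation}
If we omit $\ell_2$ throughout, then \eqref{first}, \eqref{units} and Lemma \ref{f}(b) give $e\iota_1=0$. In that situation $\mathcal G^{\rm ab}\simeq\Z/p^i\oplus Z_i/t_1Z_i$ and $\dim V=1$. So $Z/t_1Z$ is finite.

\smallskip
\emph{Inertia and Frobenius elements.} Since $U/U_0$ is free, $f$ extends to $\tilde f\colon U\to\Z/p^i$. We shall specify the extension below. Choose $g_0$ by Lemma \ref{kummer} with $\kappa_{g_0}=4\tilde f$. Then $\kappa_{\ell_2}=\kappa_\tau+4\tilde f$ on $U$, and $\kappa_\tau=0$ on $U_0$. Thus \eqref{units} gives $e\iota_2=-\varepsilon e\iota_1$ in $V$. With $w=e\iota_1$ and $x_j=(1-e)\iota_j$, we have
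$$\iota_1=x_1+w,\qquad\iota_2=x_2-\varepsilon w,\qquad V=\Q_px_1+\Q_px_2+\mathcal Dw.$$

Write $\lambda_1^{h_K}=(\pi)$. Let $\eta\in\Q_p[\Delta]$ be the limit of $\log_2\pi$, divided by $h_K$. Its augmentation is $\rho=\lim\kappa_{\ell_2}(\ell_1)\in\Z_p$. Let $\phi_j\in\mathcal G^{\rm ab}$ be the Artin symbol of the uniformizer $\ell_j$ at $\lambda_j$. Reciprocity for $\pi$ gives $h_K\phi_1=-s_1\iota_1-h_K\eta\iota_2$, where $s_1\in\Z_p[\Delta]$ depends only on $\ell_1$ and $\pi$. Therefore
$$\phi_1\equiv-\rho x_2+\varepsilon(\eta_0+\eta)w\pmod{\Q_p\iota_1},$$
with $\eta_0\in\mathcal D$ independent of $\ell_2$.

On the abelian $p$-extensions of $K$ of conductor dividing $\ell_1$, the Frobenius of $\lambda_2$ equals $\tau$. So $\phi_2\in\iota_1+\Z_p[\Delta]\iota_2$, and
$$\phi_2\equiv x_1+(1-\varepsilon s)w\pmod{\Q_p\iota_2}$$
for some $s\in\Z_p[\Delta]$. We have no control over $s$.

\smallskip
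\emph{The choice of $\tilde f$.} Adding to $\tilde f$ a combination of the valuations above $\ell_1$ changes $\eta$ by an arbitrary element of $4\Z_p[\Delta]$. First arrange that $\rho\ne0$. Put $Y=e(\eta_0+\eta-\rho)$, and let $\mathfrak O\supset e\Z_p[\Delta]$ be a maximal order of $\mathcal D$. Then $d\mathfrak O\subset\Z_p[\Delta]$, and $\mathfrak O$ is a product of matrix rings over the valuation rings of division algebras \cite[\S\S17, 41]{Rei}.

Bring $Y/4d$ to diagonal form by units of $\mathfrak O$ on both sides, and replace each integral diagonal entry by $1$. This changes $Y$ by an element of $4d\mathfrak O$. Such a change is realized by changing $\tilde f$, and it leaves $\rho$ fixed. After it, $Y$ is invertible in $\mathcal D$ and $4dY^{-1}\in\mathfrak O$. For every $s\in\Z_p[\Delta]$, the element
\begin{equation}\label{inv}
(1-\varepsilon s)(Y+\rho)-\rho=\big(1-\varepsilon s-\varepsilon\rho sY^{-1}\big)Y
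\end{equation}
of $\mathcal D$ is then invertible, since the first factor on the right lies in $1+p\mathfrak O$.

\smallskip
\emph{Conclusion.} The group $X_i$ is abelian. So are the decomposition groups in $\mathcal G$ above $\ell_j$, because $\ell_j\equiv1\pmod{p^i}$. By \eqref{wedge}, it suffices to show that an alternating form $B$ on $V$ is zero if it vanishes on $\mathcal Dw\times\mathcal Dw$ and on all pairs $(\sigma\iota_j,\sigma\phi_j)$.

Put $B_j(a)=B(x_j,aw)$. The hypotheses say that, for all $\sigma\in\Delta$,
\begin{align*}
-\rho B(x_1,x_2)+\varepsilon B_1\big(\sigma(Y+\rho)\big)+\rho B_2(\sigma)&=0,\\
-B(x_1,x_2)+B_2\big(\sigma(1-\varepsilon s)\big)+\varepsilon B_1(\sigma)&=0.
\end{align*}
Summing over $\sigma$ gives $B(x_1,x_2)=0$. Eliminating $B_2$ then shows that $B_1$ vanishes on the left ideal generated by \eqref{inv}. Hence $B_1=0$, and then $B_2=0$.
\end{proof}

From now on we put $\varphi_0=\tau g_0$. The second prime will have Frobenius $\varphi_0z$ with $z$ as in the proposition. In particular $\chi_1(\Fr_{\ell_2})=1$.

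\section{Selmer complexes}

The purpose of this section is to present $X$, away from $I$, by a matrix of the shape considered in Section 3.

Let $\Sigma'\supset\Sigma$ be a finite set of places, and let $G_{\Sigma'}$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma'$. For a finite $p$-primary $G_{\Sigma'}$-module $N$, put $N^*=\Hom(N,\mu_{p^\infty})$ and
$$C_c(\Sigma',N)=\Cone\Big(C(G_{\Sigma'},N)\to\bigoplus_{v\in\Sigma'}C(G_v,N)\Big)[-1].$$
Here $C$ denotes continuous cochains, unmodified at $\infty$. We use the following standard forms of Poitou--Tate duality and of Tate's Euler characteristic formulas \cite[Chapters I, II]{Mi}, \cite[Chapter 5]{Ne}.

\begin{enumerate}
\item[(D1)] The groups $H^j_c(\Sigma',N)$ are finite and vanish for $j\ne1,2,3$. The alternating product of their orders is $1$.
\item[(D2)] For $j=2,3$, cup product makes $H^j_c(\Sigma',N)$ dual to $H^{3-j}(G_{\Sigma'},N^*)$. The trace of a purely local class of degree $3$ is the sum of its local invariants.
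\item[(D3)] For $q\notin\Sigma'$ there is a natural exact triangle
$$C_c(\Sigma'\cup\{q\},N)\to C_c(\Sigma',N)\to\big[N\xrightarrow{\Fr_q-1}N\big],$$
whose first map is dual to inflation.
\end{enumerate}

A finite $\Lambda[\Delta]$-module is a module for $\Gal(KL/\Q)$ once $i$ is large. Take $\Sigma'=\Sigma\cup\{\ell_2\}$. For a finitely generated $\Lambda[\Delta]$-module $N$, we define each of the above complexes in two steps. First take the ultraproduct over $i$ of the complexes for $N/\m^kN$, and then take the inverse limit over $k$. We keep the same notation for the result.

These functors are exact, by the Artin--Rees lemma. By d\'evissage and (D3), the groups $H_c^j(\Sigma',N/\m^kN)$ have order bounded in $i$. So $H_c^j(\Sigma',N)$ is the inverse limit of their ultraproducts, and it is compact. It is finitely generated over $\Lambda$, by the topological Nakayama lemma and induction on $\dim N$.

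Fix a prime $\p\ne(t_1)$ of height one in $\Lambda_1$, and let $\q=(\p,t_2)\subset\Lambda$. Localizing at $\q$ gives exact functors of finitely generated $\Lambda_\q[\Delta]$-modules $N$. Define local conditions $C_v^+(N)\to C(G_v,N)$ as follows:
\begin{itemize}
\item $C_\infty^+(N)$ is $N$, placed in degree $0$;
\item if $v\in S_0$ and $\p\ne(p)$, then $C_v^+(N)=C(G_v/I_v,N^{I_v})$, where $I_v$ is the inertia group;
\item $C_v^+(N)=0$ in all other cases.
\end{itemize}
These functors are exact as well, since $d$ is invertible in $\Lambda_\q$ in the second case. Put
$$C_f(N)=\Cone\Big(C(G_{\Sigma'},N)\oplus\bigoplus_vC_v^+(N)\to\bigoplus_vC(G_v,N)\Big)[-1],$$
with cohomology $H_f^j(N)$. There is an exact triangle
\begin{equation}\label{tri}
C_c(\Sigma',N)\to C_f(N)\to\bigoplus_vC_v^+(N).
\end{equation}
By (D3), we may add or remove a prime $q$ at which $N$ is unramified, provided that $q$ splits in $K$ and $\chi_1(\Fr_q)=1$. This changes $C_f(N)$ only by a natural quasi-isomorphism. In particular, \emph{if $t_2N=0$, then $C_f(N)$ can be computed with $\Sigma$ and does not depend on $\ell_2$.}

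\begin{lemma}\label{H1}
Restriction to $G_{KL}$ gives an isomorphism $H_f^1(N)\simeq\Hom_{\Lambda[\Delta]}(X,N)$. If $t_2N=0$, restriction to $G_{KL_1}$ gives $H_f^1(N)\simeq\Hom_{\Lambda[\Delta]}(Z,N)$.
\end{lemma}

\begin{proof}
The two statements are proved in the same way, and we treat the first. If $a$ is a $1$-cocycle and $y$ commutes with $g$, then
\begin{equation}\label{sah}
(y-1)a(g)=(g-1)a(y).
\end{equation}

Suppose that $C_v^+=0$. We claim that the decomposition group of $v$ in $\Gal(H/\Q)$ has a central element $y_v$ such that $y_v-1$ acts on $N$ as a unit of $\Lambda_\q$. For $v=\ell_1$ and $v=\ell_2$ the group is abelian, and we take $\tau$ and $\Fr_{\ell_2}$ respectively. Otherwise $v\in S_0$ and $\p=(p)$. The inertia group then has order dividing $d$, and we take $y_v=\Fr_v^{d!}$. This works because $\chi_1(\Fr_v)=-4\varepsilon f(v)$ has a nonzero limit.

It follows that $H^0(C_v^+(N))=H^0(G_v,N)$ for all $v$. So $H^1_f(N)$ is the subgroup of $H^1(G_{\Sigma'},N)$ cut out by the local conditions. The element $\tau$ is central in $\Gal(KL/\Q)$, and $t_1$ is invertible. By \eqref{sah}, restriction to $G_{KL}$ is injective. The local conditions make the restriction unramified at all places, including the infinite ones. So it factors through $X$.

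Conversely, $g\mapsto[\tau,g]$ is a cocycle of $\Gal(H/\Q)$ with values in $X_i$. Its restriction to $X_i$ is multiplication by $t_1$. Its limit satisfies the local conditions after localization. This follows from \eqref{sah} where $C_v^+=0$, from the invertibility of $d$ at the other finite places, and at $\infty$ from the fact that $H$ is totally real. This proves surjectivity.
\end{proof}

Let $R$ be the completion of $\Lambda_{1,\p}$, and let $A=R[\Delta]$. The residue field $\kk$ of $R$ is $\mathbb F_p((t_1))$ or a finite extension of $\Q_p$. The completion of $\Lambda_\q$ is $R[[t_2]]$. By Proposition \ref{origin}, $Z_\p$ has finite length. The sequence $0\to Z_\p\to Z_\p[t_2]/(t_2^2)\to Z_\p\to0$ gives a connecting map
$$\beta_{\ell_2}\colon H_f^1(Z_\p)\to H_f^2(Z_\p).$$
On each component of the cone, it is cup product with $\chi_{\ell_2}$, up to sign.

\begin{proposition}\label{present}
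There is a map $M_0\colon A^{n+1}\to A^n$, independent of $\ell_2$, with cokernel $Z_\p$, such that $H^2_f(Z_\p)$ is the module $E$ of \eqref{E}. For each $\ell_2$, the completion of $X_\q$ is the cokernel of a matrix $M=M_0+t_2M_1+\cdots$ over $A[[t_2]]$, and the class of $M_1$ in $E$ is $\beta_{\ell_2}(\mathrm{id})$.
\end{proposition}

\begin{proof}
We have $H^0_f(N)=0$, since $\tau-1$ is invertible on $N$. By (D2), $H_c^3$ is killed by $t_1$, so it vanishes after localization. By \eqref{tri}, $H_f^j(N)=0$ for all $N$ and all $j\ne1,2$.

Since $C_f$ is exact, $C_f(N)=C_f(\Lambda_\q[\Delta])\otimes_{\Lambda_\q[\Delta]}N$, and $C_f(\Lambda_\q[\Delta])$ is a complex of flat right modules. Its cohomology is finitely generated. So it is perfect, of Tor-amplitude $[1,2]$. After completing and dualizing, we obtain a minimal complex $P_1\to P_0$ of projective $A[[t_2]]$-modules with
$$C_f(N)\simeq\big[\Hom(P_0,N)\to\Hom(P_1,N)\big]$$
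for $N$ of finite length. Its reduction $\overline P_1\to\overline P_0$ modulo $t_2$ is isomorphic to the minimal complex obtained from $\Sigma$, which we fix once and for all. By Lemma \ref{H1}, the two cokernels are the completion of $X_\q$ and $Z_\p$.

Let $N$ be a simple $A$-module. Choose a $\Delta$-stable lattice in $N$ over the ring of integers of $\kk$, and apply (D1) to its reduction. This shows that $C_c(\Sigma,N)$ has Euler characteristic zero over $\kk$. So does $C_v^+(N)$ for finite $v$. By \eqref{tri},
$$\dim\Hom_A(\overline P_1,N)-\dim\Hom_A(\overline P_0,N)=\dim N.$$
These dimensions determine a projective $A$-module, so $\overline P_1\simeq\overline P_0\oplus A$. Adding the identity map of a suitable projective module makes both terms free. This gives $M_0$ and $M$.

The description of $H_f^2(Z_\p)$ now follows from $Z_\p=\Coker M_0$. The connecting map sends the projection $A^n\to Z_\p$ to its composite with $M_1$.
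\end{proof}

\section{Pseudo-nullity}

We now determine how $\beta_{\ell_2}$ varies with the Frobenius of $\ell_2$. Theorem \ref{C} will follow as part of Theorem \ref{null}.

Keep $\p$ fixed. Let $u$ be the cocycle $g\mapsto[\tau,g]$ with values in $Z$. Choose $r\in t_1\Lambda_1\setminus\p$ so that $a=ru$ extends to a cocycle of the cone defining $C_f$ already before localization. The class of $a$ in $H^1_f(Z_\p)$ is $rt_1\cdot\mathrm{id}$.

Let $E_0$ be the image of $H_c^2(\Sigma,Z)$ in $E=H_f^2(Z_\p)$. By \eqref{tri}, it spans $E$ over $R$. By (D2), its Pontryagin dual $E_0^\vee$ is a submodule of $\varinjlim_kH^1(G_\Sigma,(Z/\m^kZ)^*)$, where $\Lambda_1$ acts on duals by transposition.

Let $\mathcal H$ be the group of sequences $g=(g_i)$ with $g_i\in G_{K_iL_1}$. It acts trivially on all these coefficient modules. For $g,h\in\mathcal H$, define $\delta(g,h)\in E_0$ by
\begin{equation}\label{delta}
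\langle\delta(g,h),b\rangle=\langle a(g),b(h)\rangle-\langle a(h),b(g)\rangle\qquad(b\in E_0^\vee).
\end{equation}
Here the $\zeta_i$ identify $\mu_{p^\infty}$ with $\Q_p/\Z_p$.

\begin{proposition}\label{variation}
Let $z=\prod_j[g_j,h_j]$ be a finite product with $g_j,h_j\in\mathcal H$. If $q$ has Frobenius $\varphi_0$ and $q'$ has Frobenius $\varphi_0z$, then
$$\beta_{q'}(a)-\beta_q(a)=\pm\sum_j\delta(g_j,h_j).$$
The sign depends only on conventions.
\end{proposition}

\begin{proof}
By comparing with a third sequence, we may assume $q_i\ne q_i'$. We compute with $\Sigma\cup\{q,q'\}$.

Both Frobenius elements act on $Z$ as $\gamma_1$, and $u(\varphi_0z)=u(\varphi_0)$. So at both $q$ and $q'$, the cocycle $a$ is the coboundary of $x=(r/t_1)u(\varphi_0)$. Put $\chi=\chi_{q'}-\chi_q$. Since $\kappa_z=0$, formula \eqref{rec} shows that $\chi$ vanishes on $G_v$ for all $v\in\Sigma$. Hence $\beta_{q'}(a)-\beta_q(a)$ is the image of a compactly supported class with coefficients in $Z$. Its global component is $\chi\cup a$. Its local components are zero on $\Sigma$, and $\pm\chi\cup x$ at $q$ and $q'$. In particular it lies in $E_0$.

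Let $b\in E_0^\vee$ have values in $(Z/\m^kZ)^*$. We reduce $a$ and $x$ modulo $\m^k$ and argue for almost all $i$. For $v\in\Sigma$, the class of $a$ at $v$ satisfies the local condition. So its image in $H_c^2(\Sigma,Z)$ maps to zero in $E$, which means that $\operatorname{inv}_v(a\cup b)=0$. The group $H^2(G_\Sigma,\mu_{p^k})$ injects into the sum of the local Brauer groups, because $\Z$ is a principal ideal domain. Therefore
$$a\cup b=dc\quad\text{for some }c\in C^1(G_\Sigma,\mu_{p^k}).$$
The cochains $a,b,c$ are the off-diagonal entries of a block triangular representation of $G_\Sigma$ of bounded size. Its image over $K(\mu_p)$ is a $p$-group. So they factor through $\Gal(\Omega_i/\Q)$ for almost all $i$.

Cup the above class with $b$, and use the cochain $\chi\cup c$ to remove the global component. By (D2),
$$\langle\beta_{q'}(a)-\beta_q(a),b\rangle=\pm\sum_{v=q,q'}\operatorname{inv}_v\big(\chi\cup(c-x\cup b)\big).$$
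At $q$ and $q'$, the cochain $\xi=c-x\cup b$ is an unramified cocycle with values in $\mu_{p^k}$. Its product with an unramified character is zero. By the normalization of $\chi_v$, we have $\operatorname{inv}_v(\chi_v\cup\xi)=\pm\xi(\Fr_v)$, with a fixed sign. Since $b(z)=0$, the pairing is
$$\pm\big(\xi(\varphi_0z)-\xi(\varphi_0)\big)=\pm c(z).$$
On $\mathcal H$ we have $c(gh)=c(g)+c(h)-\langle a(g),b(h)\rangle$. So $c$ is additive on commutators, and $c([g,h])=-\langle\delta(g,h),b\rangle$.
\end{proof}

Let $\Lambda^+=\Z_p[[\gamma_1+\gamma_1^{-1}-2]]\subset\Lambda_1$.

\begin{lemma}\label{span}
\begin{enumerate}
\item[(a)] The elements $\delta(g,h)$ span $E$ over $R$.
\item[(b)] For $g\in\mathcal H$ and $s\in\Lambda^+$ there is $g'\in\mathcal H$, independent of $\p$, such that $\delta(g',h)=s\,\delta(g,h)$ for all $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugating $g$ by $\tau$ multiplies $a(g)$ by $\gamma_1$ and $b(g)$ by $\gamma_1^{-1}$. Conjugating by $\sigma_\infty$ multiplies them by $1$ and $-1$.

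(a) Use $y=\tau$ if $\p=(p)$, and $y=\sigma_\infty$ otherwise. Call the two multipliers $\alpha$ and $\alpha'$. In both cases $\alpha-\alpha'\notin\p$.

Let $E_1\subset E_0$ be the $\Lambda_1$-span of the $\delta(g,h)$, and let $b\in E_0^\vee$ annihilate $E_1$. By \eqref{delta},
$$0=\langle\delta(ygy^{-1},h)-\alpha\delta(g,h),b\rangle=\langle(\alpha-\alpha')a(h),b(g)\rangle$$
for all $g,h\in\mathcal H$. Taking $h=[\tau,h']$ with $h'\in G_{KL_1}$ shows that $a(\mathcal H)\supset rt_1^2Z$. So $(\alpha-\alpha')rt_1^2b$ vanishes on $\mathcal H$. Since $\tau$ is central in $\Gal(K_iL_1/\Q)$, identity \eqref{sah} shows that the class of $b$ is killed by $(\alpha-\alpha')rt_1^3$. This element therefore kills $E_0/E_1$, and it is not in $\p$.

(b) Choose $s_i=\sum_nc_{n,i}\gamma_1^n\in\Z[\gamma_1+\gamma_1^{-1}]$ tending to $s$. Put
$$g_i'=\prod_n(\tau^ng_i\tau^{-n})^{c_{n,i}}.$$
Since $s_i$ is invariant under $\gamma_1\mapsto\gamma_1^{-1}$, we get both $a(g')=s\,a(g)$ and $b(g')=s\,b(g)$.
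\end{proof}

\begin{theorem}\label{null}
There is $z\in[\mathcal H,\mathcal H]$ such that, for every $\ell_2$ with Frobenius $\varphi_0z$, the module $X$ is pseudo-null and $X'/IX'$ is finite.
\end{theorem}

\begin{proof}
Let $\mathcal B$ be the set of primes of height one in the support of $Z$. By Proposition \ref{origin}, it is finite and does not contain $(t_1)$. Fix a sequence $q$ with Frobenius $\varphi_0$. By Lemma \ref{span}(a), choose finitely many pairs $(g_j,h_j)$ such that the $\delta(g_j,h_j)$ span $E$ for every $\p\in\mathcal B$.

For each $\p\in\mathcal B$, let $\kk_1\subset\kk$ be given by Proposition \ref{generic}. Enlarge it by the coordinates of $\beta_q(\mathrm{id})$ and of the elements $(rt_1)^{-1}\delta(g_j,h_j)$.

The image of $\Lambda^+$ in $\kk$ is infinite. So the preimage in $\Lambda^+$ of a countable subset of $\kk$ has Haar measure zero. We can therefore choose elements $s_j\in\Lambda^+$, one after another, whose images are algebraically independent over $\kk_1$ for every $\p\in\mathcal B$. Let $g_j'$ correspond to $g_j$ and $s_j$ as in Lemma \ref{span}(b), and put $z=\prod_j[g_j',h_j]$.

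Let $\ell_2$ have Frobenius $\varphi_0z$. For $\p\in\mathcal B$, Propositions \ref{present} and \ref{variation} show that the class of $M_1$ is
$$\beta_q(\mathrm{id})\pm\sum_js_j\,(rt_1)^{-1}\delta(g_j,h_j).$$
In $E\otimes\kk$, this is the image of $(s_j)$ under a surjective affine map defined over $\kk_1$. So its coordinates are algebraically independent over $\kk_1$. By Proposition \ref{generic}, $X_\q$ has finite length for $\q=(\p,t_2)$.

If $\p\notin\mathcal B$ and $\p\neq(t_1)$, then $M_0$ is surjective, and $X_\q=0$. If $\p=(t_1)$, then $\q=I$. By Proposition \ref{origin}, $X'/IX'$ is finite, so $J(X'_\bullet)\not\subset I$. The ideal $I\cdot J(X_\bullet')$ kills $X$. Hence $X_I$ is killed by $I$ and has finite length.

Every prime of height one in $\Lambda$ is contained in one of these primes $\q$, by Krull's principal ideal theorem. So none lies in the support of $X$.
\end{proof}

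Any given prime $p$ may be included in $P$, so Theorem \ref{C} is proved.

\section{Capitulation of ideal classes}

Theorem \ref{A} follows from the next result, applied to the Galois closure $K$ of $F$.

\begin{theorem}\label{cap}
For all sufficiently large $i$ and every $\ell\in\mathcal P_i$, there is a set of primes $\ell'$ of positive density, all split in $K$, with the following property. For every subfield $F\subset K$, every ideal of $F$ becomes principal in $F\,\Q(\mu_{\ell\ell'})^+$.
\end{theorem}

\begin{proof}
Suppose that the assertion fails for a prime $\ell_{1,i}\in\mathcal P_i$, for each $i$ in an infinite set. Take an ultrafilter containing this set, and choose $\ell_{1,i}\in\mathcal P_i$ arbitrarily for the other $i$. For each $p\in P$, Theorem \ref{null} prescribes a Frobenius for the second prime. By Remark \ref{cheb}, the primes meeting all these conditions at level $i$ have positive density. So we can choose $\ell_{2,i}$ among them in such a way that the property fails for $(\ell_{1,i},\ell_{2,i})$, for almost all $i$.

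Fix $p\in P$, a subfield $F\subset K$, and a prime ideal $\mathfrak a$ of $F$ above $S_1$. We shall show that the $p$-part of the class of $\mathfrak a$ capitulates in $FL$ for almost all $i$. There are only finitely many triples $(p,F,\mathfrak a)$, and $L\subset\Q(\mu_{\ell_1\ell_2})^+$. So this will be a contradiction.

On $U_0$ we have $\kappa_{\ell_1}=4\varepsilon f$ and $\kappa_{\ell_2}=4f$. By Lemma \ref{f}(c), some power $(\mathfrak a\mathcal O_K)^n$, with $n\ge1$ independent of $i$, has a generator $y$ with $\log_1y=\log_2y=0$. Taking the norm of $y$ to $\Q$ gives $f(v)=0$ for the prime $v$ below $\mathfrak a$. So $v$ splits completely in $L$, by \eqref{rec}.

Let $Y_i$ be the $p$-class group of $FL$. Let $\mathfrak A$ be a prime of $FL$ above $\mathfrak a$, and let $x_i\in Y_i$ be the $p$-part of its class. The norm element of $\Gal(FL/F)$ sends $\mathfrak A$ to $\mathfrak a\mathcal O_{FL}$. So it suffices to check the hypotheses of Lemma \ref{norm} for the modules $\Lambda x_i$.

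The cokernel of the norm $X_i\to Y_i$ is a quotient of $\Gal(K/F)$, on which $\Gal(L/\Q)$ acts trivially. Hence
$$J(\Lambda x_\bullet)\supset J(Y_\bullet)\supset I\cdot J(X_\bullet).$$
Since $X$ is pseudo-null, this ideal lies in no prime of height one.

Let $\tilde x_i\in X_i$ be the extension of $x_i$ to $KL$. Its image in $\mathcal G^{\rm ab}$ is the Artin symbol of $\mathfrak a\mathcal O_K$. Reciprocity for $y$ shows that this symbol is killed by $n$. Thus $n\tilde x_i\in X_i'$. The norm of $\tilde x_i$ is $[K:F]x_i$, and so
$$J(\Lambda x_\bullet)\supset nd\cdot J(X'_\bullet).$$
Since $X'/IX'$ is finite, this ideal is not contained in $I$. Lemma \ref{norm} now applies.
\end{proof}

\begin{remark}
With a single prime, the ring $R$ of Section 3 would be $\Z_p$. Its residue field is finite, so Proposition \ref{generic} would not be available. This is why the argument does not reach the one-prime conjecture of \cite{Gr2}.
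\end{remark}

\section{Class groups of tori}

We finish with the proof of Theorem \ref{B}. Let $K$ be a totally real Galois extension of $\Q$ which contains $F$ and splits $T$. Take $\ell,\ell'$ as in Theorem \ref{cap} for $K$, and put $F'=F\,\Q(\mu_{\ell\ell'})^+$.

\begin{lemma}\label{qt}
Let $Q$ be a quasi-trivial $F$-torus split by $K$, and let $Q\to T$ be a homomorphism. Then $j_{T,F'/F,S}$ vanishes on the image of $C_{Q,F,S}$.
\end{lemma}

\begin{proof}
We may assume that $Q=R_{F_1/F}\mathbb G_m$ with $F\subset F_1\subset K$. The primes $\ell$ and $\ell'$ are unramified in $K$, so $F_1\otimes_FF'$ is the field $F_1F'$. By \cite[Remark 2.2]{GA}, the capitulation map of $Q$ is the extension of $S$-ideal classes from $F_1$ to $F_1F'$. It is zero by Theorem \ref{cap}. Capitulation maps commute with homomorphisms of tori, by the N\'eron mapping property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
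By \cite[Proposition 4.1]{GA}, $C_{T,F,S}$ is a quotient of $\bigoplus_{v\notin S}\Phi_v(k(v))$, where $\Phi_v$ is the group of components of the N\'eron--Raynaud model at $v$.

Suppose that $T$ has good reduction at $v$. Let $K_T\subset K$ be the minimal splitting field, and let $G_w\subset\Gal(K_T/F)$ be the decomposition group of a prime $w\mid v$. Then $\Phi_v(k(v))$ is the group of cocharacters of $T$ fixed by $G_w$. Such a cocharacter $y$ defines a homomorphism $R_{F_1/F}\mathbb G_m\to T$, where $F_1=K_T^{G_w}$. On component groups, it sends the prime of $F_1$ below $w$ to $y$. By Lemma \ref{qt}, the class of $y$ capitulates. This proves the theorem when $S$ contains the primes of bad reduction.

Now suppose that $K_T/F$ is metacyclic. By the theorem of Endo and Miyata \cite{EM}, there is an exact sequence $0\to T_1\to Q\to T\to0$ of tori split by $K_T$, with $Q$ quasi-trivial and $T_1$ a direct factor of a quasi-trivial torus. For such a sequence, $C_{Q,F,S}\to C_{T,F,S}$ is surjective for every $S$ \cite[Theorem 6.1]{GA}. Lemma \ref{qt} completes the proof.
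\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} Bosca, S. \emph{Principalization of ideals in abelian extensions of number fields.} With an appendix by G.~Gras and J.-F.~Jaulent. Int. J. Number Theory \textbf{5} (2009), 527--539.

\bibitem{EM} Endo, S. and Miyata, T. \emph{On a classification of the function fields of algebraic tori.} Nagoya Math. J. \textbf{56} (1975), 85--104.

\bibitem{GA} Gonz\'alez-Avil\'es, C.D. \emph{On N\'eron--Raynaud class groups of tori and the Capitulation Problem.} arXiv preprint, 2009.

\bibitem{Gr1} Gras, G. \emph{Principalisation d'id\'eaux par extensions absolument ab\'eliennes.} J. Number Theory \textbf{62} (1997), 403--421.

\bibitem{Gr2} Gras, G. \emph{Algebraic norm and capitulation of $p$-class groups in ramified cyclic $p$-extensions.} arXiv:2211.12279.

\bibitem{Gre} Greenberg, R. \emph{Iwasawa theory---past and present.} Adv. Stud. Pure Math. \textbf{30} (2001), 335--385.

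\bibitem{Ku} Kurihara, M. \emph{On the ideal class groups of the maximal real subfields of number fields with all roots of unity.} J. Eur. Math. Soc. \textbf{1} (1999), 35--49.

\bibitem{LN} Lannuzel, A. and Nguyen Quang Do, T. \emph{Conjectures de Greenberg et extensions pro-$p$-libres d'un corps de nombres.} Manuscripta Math. \textbf{102} (2000), 187--209.

\bibitem{Mi} Milne, J.S. \emph{Arithmetic Duality Theorems.} Second edition, 2006.

\bibitem{Ne} Nekov\'a\v r, J. \emph{Selmer complexes.} Ast\'erisque \textbf{310} (2006).

\bibitem{Notes} \emph{Notes on the $p$-converse to the Gross--Zagier and Kolyvagin theorem for odd $p$, as announced by OpenAI.} arXiv:2612.09147.

\bibitem{Re} R\'edei, L. \emph{Ein neues zahlentheoretisches Symbol mit Anwendungen auf die Theorie der quadratischen Zahlk\"orper I.} J. reine angew. Math. \textbf{180} (1939), 1--43.

\bibitem{Rei} Reiner, I. \emph{Maximal Orders.} Academic Press, London, 1975.

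\bibitem{Sh} Sharifi, R. \emph{Massey products and ideal class groups.} J. reine angew. Math. \textbf{603} (2007), 1--33.

\bibitem{Sm} Smith, A. \emph{$2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture.} arXiv:1702.02325.

\bibitem{Sw} Sweeting, N. \emph{Kolyvagin's Conjecture and patched Euler systems in anticyclotomic Iwasawa theory.} arXiv:2012.11771.

\end{thebibliography}
\end{document}
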